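\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{lightgray}{gray}{0.85}
\newcommand\greybox[1]{\par\medskip\noindent\colorbox{lightgray}{\begin{minipage}{0.98\textwidth}#1\end{minipage}}\par\medskip}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
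\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Hawkes's formula at every level]{Hawkes's formula for the rational $q,t$-Catalan polynomial at every distance from the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawkes conjectured that the rational $q,t$-Catalan polynomial is a signed sum of symmetric strings, one for each Dyck path through the lattice point nearest to the diagonal. We prove this for every slope and in every degree. We also show that it is the first of an infinite family of formulas, one for each distance from the diagonal. Equivalently, the paths that pass below any prescribed lattice point have a $q,t$-symmetric enumerator once an explicit statistic is added to dinv.
\end{abstract}

\maketitle

\section{Introduction}

Let $r,s\ge 2$ be coprime. Write $\mathbf D_{r/s}$ for the set of paths from $(0,0)$ to $(s,r)$, with North and East steps, that never rise above the diagonal. Loehr and Warrington \cite{LW09} defined the rational $q,t$-Catalan polynomial
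\[
\cC_{r/s}=\sum_{x\in\mathbf D_{r/s}}q^{\area(x)}t^{\dinv(x)} .
\]
The two statistics are recalled in section 2. Put
\[
\sym(a,b)=\frac{q^{b+1}t^a-q^at^{b+1}}{q-t}.
\]
For $a\le b$ this is the string $q^at^b+q^{a+1}t^{b-1}+\dots+q^bt^a$. For $a>b$ it is zero or the negative of such a string. A path is \emph{maximal} if it visits the lattice point closest to the diagonal among those strictly below it. Hawkes \cite{Haw22} conjectured that
\begin{equation}\label{conj}
\cC_{r/s}=\sum_{x\text{ maximal}}\sym\big(\area(x),\dinv(x)\big).
\end{equation}
Let $M=(r-1)(s-1)/2$. The main theorem of \cite{Haw22} proves the part of \eqref{conj} of total degree $M-d$ when $r\equiv1\bmod s$ and $d\le20$.

We remove both restrictions, and we replace the closest point by an arbitrary one. The \emph{level} of a lattice point $(i,j)$ is $ri-sj$, a fixed multiple of its distance below the diagonal. Each integer $e$ is the level of exactly one lattice point $p_e=(i,j)$ with $0\le i<s$. Here $j$ may be negative. For $x\in\mathbf D_{r/s}$ set
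\[
\Delta(x)=\{e: p_e\text{ lies on or below }x\},\qquad \nu_e(x)=\#\{j\in\Delta(x):j<e\}.
\]
For $e\ge0$ we separate the paths that pass through or above $p_e$ from those that pass below it:
\[
\cA_e=\sum_{x:\ e\in\Delta(x)}q^{\area(x)}t^{\dinv(x)+\nu_e(x)},\qquad
\cB_e=\sum_{x:\ e\notin\Delta(x)}q^{\area(x)}t^{\dinv(x)+\nu_e(x)} .
\]

\greybox{
\begin{result}\label{res}
For all coprime $r,s\ge2$ and every $e\ge1$, the polynomial $\cB_e$ is symmetric in $q$ and $t$, and
\begin{equation}\label{main}
\sum_{j=0}^{e-1}q^{e-1-j}\cA_j=\sum_{x:\ e\in\Delta(x)}\sym\big(\area(x),\ \dinv(x)+\nu_e(x)-1\big).
\end{equation}
\end{result}}

We have $\cA_0=\cC_{r/s}$ and $\nu_1(x)=1$, and $x$ is maximal exactly when $1\in\Delta(x)$. So \textbf{the case $e=1$ of \eqref{main} is the whole of conjecture \eqref{conj}.} Result \ref{res} is deduced from Theorem \ref{symm}, which does not require $r$ and $s$ to be coprime.

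\begin{example}
We list the seven elements of $\mathbf D_{5/3}$ by their gaps, the nonnegative integers missing from $\Delta(x)$.\footnote{The picture in \cite[Example 1]{Haw22} interchanges the dinv labels of the two paths of area $2$. Our values agree with the definitions in section 9 of that paper.}
\[
\begin{array}{c|ccccccc}
\text{gaps}&\emptyset&\{1\}&\{2\}&\{1,2\}&\{1,4\}&\{1,2,4\}&\{1,2,4,7\}\\ \hline
\area&0&1&1&2&2&3&4\\
\dinv&4&3&2&2&1&1&0\\
\nu_2&2&1&2&1&1&1&1
\end{array}
\]
The four paths below $p_2$ give $\cB_2=qt^4+q^2t^3+q^3t^2+q^4t$. Without $\nu_2$ they would give $qt^2+q^2t^2+q^3t+q^4$, and no monomial multiple of this is symmetric. The other three paths give the right side of \eqref{main} for $e=2$:
\[
q\,\cC_{5/3}+t^5+qt^3=\sym(0,5)+\sym(1,3)+\sym(2,1).
\]
\end{example}

The symmetry of $\cC_{r/s}$ itself follows from Mellit's rational shuffle theorem \cite{Mel21}. For $r=s+1$ it was explained combinatorially in the top degrees in \cite{LLL18,HLLL20,Haw22}, and recently in all degrees by Hawkes \cite{Haw26} and by Baek, Hwang, La and Yang \cite{BHLY26}.

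Two known theorems lie closer to Result \ref{res}, one at each end of the range of $e$. The first is the shuffle theorem under any line of Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS23}. Applied to lines just above and just below $p_1$, it shows that $\cC_{r/s}$ and $\cB_1$ are symmetric, and so gives another route to \eqref{conj}. We do not know how to reach general $e$ from it. The second is the Hilb-vs-Quot conjecture of Kivinen and Trinh \cite{KT23}, which extends a conjecture of Cherednik and was proved geometrically for the curve $x^r=y^s$ by Kivinen \cite{Kiv26}. Letting $e\to\infty$ in Result \ref{res} gives the lattice path form of that identity (Corollary \ref{limit}). To our knowledge the formula for general $e$ is new. Our proof uses neither theorem.

Hawkes proposed to prove \eqref{conj} by cutting $\mathbf D_{r/s}$ into strings that begin at the maximal paths \cite[Procedure 1]{Haw22}. Corollary \ref{strings} shows that such strings exist for all $r$, $s$ and $d$. We obtain them by counting, not by an explicit rule, and we do not give a version of \eqref{conj} free of negative terms.

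\subsection{Contents}
\begin{itemize}
\item Section 2 replaces paths by sets of integers.
\item Section 3 writes the weight $t^{\dinv}$ as a matrix entry in a module for the affine Hecke algebra.
\item Section 4 finds integral formulas for two diagonal operators. The product of their kernels is visibly symmetric in $q$ and $t$.
\item Section 5 reduces rotations to monomials.
\item Section 6 proves Theorem \ref{symm}.
\item Section 7 deduces Result \ref{res} and the two corollaries.
\end{itemize}

\section{Dyck paths, levels, and invariant sets}

\emph{In sections 2 to 6, $r$ and $s$ are arbitrary positive integers. We write $n=s$, $g=\gcd(r,n)$, $M=(rn-r-n+g)/2$ and $\N=\{0,1,2,\dots\}$.}

For $\ba\in\Z^n$ put $|\ba|=a_1+\dots+a_n$ and
\[
\Delta_\ba=\bigcup_{i=1}^n\,(i-1+na_i+n\N).
\]
We call these sets \emph{$n$-sets}, and the numbers $i-1+na_i$ their \emph{generators}. We have $\Delta_\ba\subseteq\N$ if and only if $\ba\in\N^n$, and then $|\N\setminus\Delta_\ba|=|\ba|$. Let $\nu_e(\Delta)$ be the number of elements of $\Delta$ less than $e$. Thus $\nu_0(\Delta_\ba)=\sum_i\max(-a_i,0)$.

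\begin{definition}
For $n$-sets $\Delta'\subseteq\Delta$, let $c(\Delta',\Delta)$ be the number of pairs $a<b$ with $a$ a generator of $\Delta'$ and $b\in\Delta\setminus\Delta'$. An $n$-set $\Delta$ is \emph{invariant} if $\Delta+r\subseteq\Delta$. In that case we put
\[
\dinv(\Delta)=M-c(\Delta+r,\Delta).
\]
\end{definition}

Translating $\Delta$ does not change $\dinv(\Delta)$.

Suppose that $g=1$. The generators of $\Delta(x)$ are the levels of the highest points of $x$ on the lines $i=0,\dots,s-1$. The map $x\mapsto\Delta(x)$ is a bijection from $\mathbf D_{r/s}$ to the invariant $n$-sets with minimum $0$. The area of $x$ counts the full boxes between $x$ and the diagonal. Labelling each box by the level of its upper left corner gives
\[
\area(x)=|\N\setminus\Delta(x)|.
\]
The statistic $\dinv(x)$ of \cite{LW09} counts the boxes of the Young diagram under $x$ whose horizontal arm $a$ and vertical leg $l$ satisfy $a/(l+1)\le s/r<(a+1)/l$. Gorsky and Mazin \cite[\S2.2]{GM13} proved that
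\[
\dinv(x)=\dinv(\Delta(x)).
\]

\section{Lattices and the Hecke Algebra}

\emph{In sections 3 to 5 we fix a prime power $Q$ and put $t=1/Q$, $v=\sqrt Q$ and $\epsilon=v-v^{-1}=v(1-t)$.}

The material of this section is classical. We give proofs of the two claims in order to fix the normalizations.

The extended affine Hecke algebra $\cH_n$ is generated over $\mathbb R$ by $T_1,\dots,T_{n-1}$ and commuting invertible elements $X_1,\dots,X_n$. The $T_i$ satisfy the braid relations, and
\[
T_i-T_i^{-1}=\epsilon,\qquad T_iX_{i+1}T_i=X_i,\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\]
Each $T_i$ commutes with the Laurent polynomials that are symmetric in $X_i,X_{i+1}$. The \emph{rotation} $\pi=X_1T_1^{-1}\cdots T_{n-1}^{-1}$ satisfies $\pi T_i=T_{i+1}\pi$ for $i\le n-2$, and
\begin{equation}\label{pi}
\pi=T_1\cdots T_{j-1}\,X_j\,T_j^{-1}\cdots T_{n-1}^{-1}\qquad(1\le j\le n).
\end{equation}

A \emph{lattice} is a free $\mathbb F_Q[[z^n]]$-submodule of rank $n$ in $\mathbb F_Q((z))$. A \emph{flag} is a sequence of lattices $F=(F_j)_{j\in\Z}$ in which $F_{j+1}$ has codimension one in $F_j$ and $F_{j+n}=z^nF_j$. The $n$-set
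\[
\Delta(F,L)=\{j:L\cap F_j\ne L\cap F_{j+1}\}
\]
classifies pairs of a flag $F$ and a lattice $L$ up to $GL_n(\mathbb F_Q((z^n)))$. For the standard flag $F_j=z^j\mathbb F_Q[[z]]$ it is the set of orders of nonzero elements of $L$.

Let $[\Delta]$ be the indicator function of the pairs with $\Delta(F,L)=\Delta$, and write $[\ba]=[\Delta_\ba]$. Let $\cM$ be the real span of these functions. We use the following consequence of the theorems of Iwahori--Matsumoto and Bernstein (see \cite{HKP10}). The algebra $\cH_n$ acts on $\cM$ by
\[
(\pi f)(F,L)=f\big((F_{j+1})_j,L\big),\qquad (T_if)(F,L)=v^{-1}\sum_{F'}f(F',L),
\]
where $F'$ runs over the $Q$ flags $F'\ne F$ with $F'_j=F_j$ for all $j\not\equiv i\bmod n$. Moreover, $f\mapsto f(X)[\N]$ is a bijection from $\mathbb R[X_1^{\pm1},\dots,X_n^{\pm1}]$ to $\cM$. We identify these two spaces.

Let $s_i$ be the transposition $(i,i+1)$ and let $\partial_if=(f-s_if)/(X_i-X_{i+1})$. Call $\lambda\in\Z^n$ \emph{dominant} if $\lambda_1\ge\dots\ge\lambda_n$. Let $\cM_\lambda$ be the span of the $[\ba]$ with $\ba$ a rearrangement of $\lambda$.

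\begin{claim}\label{basis}
We have $T_i=v\big(1+(X_{i+1}-tX_i)\partial_i\big)$ on $\cM$. If $\lambda$ is dominant, then $X^\lambda$ is a nonzero multiple of $[\lambda]$, and it generates $\cM_\lambda$ under $T_1,\dots,T_{n-1}$.
\end{claim}

\begin{proof}
Both sides of the first formula are linear over the functions symmetric in $X_i,X_{i+1}$. Both send $1$ to $v$ and $X_{i+1}$ to $v^{-1}X_i$. Hence they are equal.

The images of the lattices $z^{-nk}L\cap F_{i-1}$ filter the plane $F_{i-1}/F_{i+1}$. Let $\Delta(F,L)=\Delta_\ba$. Then $a_i=a_{i+1}$ exactly when this filtration contains no line, and $a_i>a_{i+1}$ exactly when it contains the line $F_i/F_{i+1}$. It follows that
\[
T_i[\ba]=v[\ba]\quad(a_i=a_{i+1}),\qquad T_i[\ba]=v^{-1}[s_i\ba]\quad(a_i>a_{i+1}).
\]
With the quadratic relation, this shows that $\cM_\lambda$ is stable under the $T_i$ and is generated by $[\lambda]$. Also $\pi[\Delta]=[\Delta+1]$, that is, $\pi[\ba]=[(a_n+1,a_1,\dots,a_{n-1})]$.

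By \eqref{pi}, $X_j=T_{j-1}^{-1}\cdots T_1^{-1}\pi T_{n-1}\cdots T_j$. Suppose that $\lambda$ is dominant and that raising $\lambda_j$ by one gives a dominant $\lambda'$. The rules above then give $X_j[\lambda]\in\mathbb R^\times[\lambda']$. Every dominant vector is reached from $0$ by such steps and their inverses.
\end{proof}

Define $(\Omega_kf)(F,L)=\sum f(F,L')$, summed over all lattices $L'\subseteq L$ of codimension $k$. This operator commutes with $\cH_n$, since it acts on the other variable. Let $h_k$ and $e_k$ be the complete and elementary symmetric polynomials. The first part of the next claim is essentially Piontkowski's cell count \cite{Pio07}.

\begin{claim}\label{omega}
We have $\Omega_k[\Delta']=\sum Q^{c(\Delta',\Delta)}[\Delta]$, summed over the $n$-sets $\Delta\supseteq\Delta'$ with $|\Delta\setminus\Delta'|=k$. Moreover, $\Omega_k=v^{k(n-1)}h_k(X_1^{-1},\dots,X_n^{-1})$.
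\end{claim}

\begin{proof}
Take the standard flag and a lattice $L$ with set of orders $\Delta$. Choose $f_b\in L$ of order $b$ for each $b\in\Delta$. A sublattice with set of orders $\Delta'$ has a unique basis of the form
\[
f_a+\sum_{b\in\Delta\setminus\Delta',\ b>a}\gamma_{ab}f_b\qquad(a\text{ a generator of }\Delta').
\]
The generators are distinct modulo $n$, so every choice of $\gamma_{ab}\in\mathbb F_Q$ gives such a sublattice. This proves the first formula.

Define $E_j$ like $\Omega_j$, but sum only over those $L'$ that contain $z^nL$. Since $E_j$ commutes with $\cH_n$, it is multiplication by $f=E_j[\N]$, and $T_if=vf$ for all $i$. By Claim \ref{basis}, $f$ is symmetric. It lies in $\cM_\lambda$ for $\lambda=(0^{n-j},(-1)^j)$, and by Claim \ref{basis} this space is spanned by rearrangements of $X^\lambda$. So $f$ is a multiple of $e_j(X^{-1})$.

To find the multiple, use $\chi(\phi)=\sum_L\phi(F,L)$, which does not depend on $F$. We have $\chi\circ\pi=\chi$ and $\chi\circ T_i=v\chi$, so $\chi$ is evaluation at $X_i=v^{n+1-2i}$. Now $\chi(f)=\binom nj_Q$ and $\chi(e_j(X^{-1}))=v^{-j(n-j)}\binom nj_Q$. Therefore
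\[
Q^{\binom j2}E_j=v^{j(n-1)}e_j(X^{-1}).
\]
Finally, $\sum_j(-1)^jQ^{\binom j2}E_j\Omega_{k-j}=0$ for $k\ge1$. Indeed, a sublattice $L'\subsetneq L$ is counted $\sum_j(-1)^jQ^{\binom j2}\binom mj_Q=0$ times, where $m=\dim L/(L'+z^nL)\ge1$. Comparing with $\sum_j(-1)^je_jh_{k-j}=0$ gives the second formula.
\end{proof}

\section{Two Integral Operators}

Define operators on $\cM$ by
\[
\mathsf P[\Delta]=\begin{cases}[\Delta]&\Delta\subseteq\N,\\0&\text{otherwise,}\end{cases}
\qquad\qquad \mathsf K[\Delta]=t^{\nu_0(\Delta)}[\Delta].
\]
Both are scalar on each $\cM_\lambda$, so both commute with the $T_i$. Put
\begin{align*}
P(y,u)&=\frac{\prod_{i<j}(1-ty_i/u_j)}{\prod_{i\le j}(1-y_i/u_j)}\ \prod_{i<j}\frac{1-u_i/u_j}{1-tu_i/u_j},\\
K(y,u)&=\frac{\prod_{i\le j}(1-ty_i/y_j)\ \prod_{i<j}(1-u_i/u_j)}{\prod_{i\le j}(1-y_i/u_j)(1-tu_i/y_j)}.
\end{align*}
Fix $\rho$ with $1<\rho<Q$. Write $\langle\,\cdot\,\rangle_u$ for the average over the torus $|u_1|=\dots=|u_n|=\rho$, and $\langle\,\cdot\,\rangle_y$ for the average over $|y_1|=\dots=|y_n|=1$.

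The formula for $\mathsf P$ below is a form of the Cauchy identity for nonsymmetric Hall--Littlewood polynomials in \cite{BHMPS23}. The idea of using it to turn a sum over paths into a constant term also comes from that paper. The formula for $\mathsf K$ is the new ingredient. It resembles the Baxter operators of \cite{GLO14}, and its shape was suggested by the quiver description of sheaves on a blown-up plane \cite{NY11}.

\begin{claim}\label{kernels}
For $f\in\cM$ and $|y_1|=\dots=|y_n|=1$ we have
\[
(\mathsf Pf)(y)=\langle P(y,u)f(u)\rangle_u,\qquad(\mathsf Kf)(y)=\langle K(y,u)f(u)\rangle_u .
\]
\end{claim}

\begin{proof}
By Claim \ref{basis} it suffices to show that the integrals are correct for $f=X^\lambda$ with $\lambda$ dominant, and that they commute with each $T_i$.

\emph{Dominant monomials.} We use induction on $n$. Suppose that $\lambda_1\ge0$. As a function of $u_1$, either integrand is $1/(1-y_1/u_1)$ times a function holomorphic on $|u_1|\le\rho$. Averaging over $u_1$ evaluates that function at $u_1=y_1$. All factors of the kernel that involve $y_1$ then cancel. What remains is $y_1^{\lambda_1}$ times the integrand for the indices $2,\dots,n$.

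Suppose that $\lambda_n<0$. As a function of $u_n$, the first integrand is holomorphic on $|u_n|\ge\rho$ and vanishes at infinity, so its average is $0$. The second is $1/(1-tu_n/y_n)$ times a function holomorphic on $|u_n|\ge\rho$ and at infinity. Averaging over $u_n$ evaluates that function at $u_n=y_n/t$. All factors of the kernel that involve $y_n$ then cancel. What remains is $t^{-\lambda_n}y_n^{\lambda_n}$ times the integrand for the indices $1,\dots,n-1$.

One of these cases always applies. So the first integral is $y^\lambda$ if $\lambda\in\N^n$ and $0$ otherwise, and the second is $t^{\nu_0(\Delta_\lambda)}y^\lambda$, as required.

\emph{Commutation with $T_i$.} Consider a product of factors $\phi(w_a,w'_b)$. If it runs over $a\le b$, adjoin the factor $(a,b)=(i+1,i)$. If it runs over $a<b$, omit the factor $(i,i+1)$. In both cases the result is symmetric in $w_i,w_{i+1}$ and in $w'_i,w'_{i+1}$.

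From now on write the subscripts $i,i+1$ as $1,2$. By the previous paragraph each kernel equals $(u_1-u_2)\,G\,\Sigma$, where $\Sigma$ is holomorphic near the torus, symmetric in $y_1,y_2$ and symmetric in $u_1,u_2$, and
\[
G=\frac{(u_2-ty_1)(u_1-y_2)}{u_2-tu_1}\ \text{ for }P,\qquad
G=(y_2-ty_1)(u_1-y_2)(y_1-tu_2)\ \text{ for }K.
\]
Let $\partial^y$ and $\partial^u$ be the divided differences in the two pairs of variables. Exchanging $u_1$ and $u_2$ in the average shows that
\[
\big\langle(u_1-u_2)G\Sigma\cdot(u_2-tu_1)\partial^uf\big\rangle_u
=\big\langle(u_1-u_2)\Sigma\cdot\partial^u\big((u_2-tu_1)G\big)\cdot f\big\rangle_u .
\]
By the formula for $T_i$ in Claim \ref{basis}, it therefore suffices to check that
\[
(y_2-ty_1)\,\partial^yG=\partial^u\big((u_2-tu_1)G\big).
\]
For $P$ both sides equal $y_2-ty_1$. For $K$ both sides equal
\[
(y_2-ty_1)\big((1+t)(y_1y_2+tu_1u_2)-t(y_1+y_2)(u_1+u_2)\big).\qedhere
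\]
\end{proof}

Let $\mathsf P_k$ fix $[\ba]$ if $\ba\in\N^n$ and $|\ba|=k$, and kill all other $[\ba]$. It has finite rank and commutes with the $T_i$. By Claim \ref{basis}, $[\ba]$ is homogeneous of degree $|\ba|$, so $\mathsf P_kf$ is the part of $\mathsf Pf$ of degree $k$.

\begin{definition}
For $\alpha,\beta\in\cH_n$ define the power series
\[
\Theta(\alpha\otimes\beta)=\sum_{k\ge0}q^k\tr\big(\mathsf P_k\,\alpha\,\mathsf K\,\beta\,h_r(X^{-1})\big).
\]
\end{definition}

\begin{claim}\label{mono}
For $\bb,\bc\in\Z^n$ we have $\Theta(X^\bb\otimes X^\bc)=(1-t)^nS_{\bb,\bc}(q,t)$, where
\[
S_{\bb,\bc}=\Bigg\langle y^\bb u^\bc\,h_r(u^{-1})\,
\frac{\prod_{i<j}(1-y_i/y_j)(1-u_i/u_j)(1-qt\,u_i/y_j)}{\prod_{i\le j}(1-y_i/u_j)(1-q\,u_i/y_j)(1-t\,u_i/y_j)}\Bigg\rangle_{y,u}.
\]
Regarded as a function of two independent variables, $S_{\bb,\bc}$ is holomorphic on $|q|,|t|<1$ and symmetric in $q$ and $t$.
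\end{claim}

\begin{proof}
Expand $P(w,y)=\sum_{\ba\in\N^n}w^\ba P_\ba(y)$. Each $P_\ba$ is homogeneous, so the average of $P_\ba f$ over a torus does not depend on the common radius. By Claim \ref{kernels}, $\mathsf Pf=\sum_{\ba\in\N^n}X^\ba\langle P_\ba(y)f(y)\rangle_y$. Computing the traces in the basis of monomials gives, for $|q|\rho<1$,
\begin{align*}
\Theta(X^\bb\otimes X^\bc)&=\sum_{\ba\in\N^n}q^{|\ba|}\big\langle P_\ba(y)\,y^\bb K(y,u)\,u^{\ba+\bc}h_r(u^{-1})\big\rangle_{y,u}\\
&=\big\langle y^\bb u^\bc h_r(u^{-1})\,P(qu,y)K(y,u)\big\rangle_{y,u}.
\end{align*}
In $P(qu,y)K(y,u)$ the factors $1-ty_i/y_j$ with $i<j$ cancel, and those with $i=j$ give $(1-t)^n$. This is the stated formula. The average is the same for every $\rho>1$ with $\rho\max(|q|,|t|)<1$, which gives the last assertion.
\end{proof}

\section{Rotations and their Decomposition}

Let $\equiv$ denote congruence in $\cH_n\otimes\cH_n$ modulo the span of the elements
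\[
\alpha T_i\otimes\beta-\alpha\otimes T_i\beta\qquad\text{and}\qquad T_i\alpha\otimes\beta-\alpha\otimes\beta T_i .
\]
Each $T_i$ commutes with $\mathsf P_k$, $\mathsf K$ and $h_r(X^{-1})$. Hence $\Theta$ takes equal values on congruent elements.

The argument below splits one cycle into two. It adapts the commutator recursion for the elliptic Hall algebra and the skein algebra of the torus \cite{BS12,MS17} to two tensor factors.

Fix $0<m<n$. The elements $X_1^{\pm1},\dots,X_m^{\pm1},T_1,\dots,T_{m-1}$ generate a copy of $\cH_m$. It commutes with the copy of $\cH_{n-m}$ generated by $X_{m+1}^{\pm1},\dots,X_n^{\pm1},T_{m+1},\dots,T_{n-1}$. Let $\pi_1$ and $\pi_2$ be the rotations of these two algebras. By \eqref{pi},
\begin{equation}\label{pi12}
\pi=\pi_1\,T_m^{-1}\cdots T_{n-1}^{-1}=T_1\cdots T_m\,\pi_2 .
\end{equation}

Consider words $w$ with $m$ letters $1$ and $n-m$ letters $2$. Put $\sigma_w=1$ for $w=1^m2^{n-m}$, and put
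\[
\sigma_{s_kw}=T_k\sigma_w\quad\text{whenever }w_kw_{k+1}=12 .
\]
This is well defined: $\sigma_w$ is the product of the $T_k$ along a reduced word for the shortest permutation taking $1^m2^{n-m}$ to $w$. Write $\pi w=w_nw_1\cdots w_{n-1}$.

\begin{claim}\label{sort}
For every such word $w$ and every $a\in\Z$ there are integers $a_1,a_2$ with $\pi^a\sigma_w=\sigma_{\pi^aw}\,\pi_1^{a_1}\pi_2^{a_2}$.
\end{claim}

\begin{proof}
Since $\pi_1$ and $\pi_2$ commute, it suffices to show that $\pi\sigma_w=\sigma_{\pi w}\pi_{w_n}$. For $w=1^{m-1}2^{n-m}1$ we have $\sigma_w=T_{n-1}\cdots T_m$ and $\sigma_{\pi w}=1$. For $w=1^m2^{n-m}$ we have $\sigma_w=1$ and $\sigma_{\pi w}=T_1\cdots T_m$. In both cases the identity is \eqref{pi12}. Every other word arises from one of these by steps $12\to21$ in positions $k,k+1$ with $k\le n-2$. Such a step preserves the identity because $\pi T_k=T_{k+1}\pi$.
\end{proof}

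\begin{claim}\label{reduce}
Let $a,b\in\Z$ and $\ell=\gcd(a+b,n)$. Then $\epsilon^{n-\ell}\,\pi^a\otimes\pi^b$ is congruent to a finite sum of terms $\pm X^\bb\otimes X^\bc$. The terms and their signs do not depend on $Q$.
\end{claim}

\begin{proof}
We use induction on $n$. If $n=1$ then $\pi=X_1$ and there is nothing to prove.

Let $n\ge2$. A product of generators has an underlying permutation, obtained from $T_i\mapsto s_i$ and $X_j\mapsto1$. Claim \ref{sort} did not use the quadratic relation, so it also holds for these permutations. The permutation of $\pi^{a+b}$ has $\ell$ cycles.

Suppose that $\tau\in\{1,T_1,T_1^{-1}\}$ and that a nonconstant word $w$ satisfies
\begin{equation}\label{close}
\tau\,\sigma_{\pi^{a+b}w}=\sigma_w .
\end{equation}
Put $w'=\pi^bw$. Claim \ref{sort} gives
\[
\pi^b=\sigma_{w'}\,\pi_1^{b_1}\pi_2^{b_2}\,\sigma_w^{-1},\qquad
\tau\pi^a=\sigma_w\,\pi_1^{a_1}\pi_2^{a_2}\,\sigma_{w'}^{-1}.
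\]
Hence $\tau\pi^a\otimes\pi^b\equiv\pi_1^{a_1}\pi_2^{a_2}\otimes\pi_1^{b_1}\pi_2^{b_2}$. Also $\tau\pi^{a+b}$ is conjugate to $\pi_1^{a_1+b_1}\pi_2^{a_2+b_2}$, so its number of cycles is
\[
\ell_\tau=\gcd(a_1+b_1,m)+\gcd(a_2+b_2,n-m).
\]
The two subalgebras commute, so we may apply the induction hypothesis in each of them in turn. Thus $\epsilon^{n-\ell_\tau}\,\tau\pi^a\otimes\pi^b$ is congruent to a sum of the required kind.

If $\ell>1$, let $w$ have its letters $1$ in the positions divisible by $\ell$. Then \eqref{close} holds with $\tau=1$, and we are done.

If $\ell=1$, the permutation of $T_1^{\pm1}\pi^{a+b}$ has two cycles, one containing position $1$ and the other position $2$. Exactly two nonconstant words are constant on these cycles. Both satisfy $\pi^{a+b}w=s_1w$. The one that begins with $21$ satisfies \eqref{close} with $\tau=T_1$, and the one that begins with $12$ satisfies it with $\tau=T_1^{-1}$. In both cases $\ell_\tau=2$. The claim now follows from
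\[
\epsilon^{n-1}\,\pi^a\otimes\pi^b=\epsilon^{n-2}\,T_1\pi^a\otimes\pi^b-\epsilon^{n-2}\,T_1^{-1}\pi^a\otimes\pi^b .\qedhere
\]
\end{proof}

\section{The Symmetry Theorem and its Proof}

\greybox{
\begin{theorem}\label{symm}
Let $r,s$ be positive integers with $g=\gcd(r,s)$, and let $e\in\Z$. Define
\[
\cG_e=\sum_\Delta q^{|\N\setminus\Delta|}\,t^{\dinv(\Delta)+\nu_e(\Delta)},
\]
summed over all cofinite $\Delta\subseteq\N$ with $\Delta+r\subseteq\Delta$ and $\Delta+s\subseteq\Delta$. Then $\cG_e/(1-t)^g$ is a power series symmetric in $q$ and $t$.
\end{theorem}}

\begin{proof}
The sum runs over the invariant $n$-sets contained in $\N$. First take $t=1/Q$. By Claim \ref{omega}, the coefficient of $[\Delta]$ in $\pi^r\Omega_r[\Delta]=\Omega_r[\Delta+r]$ is
\[
Q^{c(\Delta+r,\Delta)}=v^{2M}t^{\dinv(\Delta)}
\]
if $\Delta$ is invariant, and $0$ otherwise. Also $\pi^e\mathsf K\pi^{-e}[\Delta]=t^{\nu_e(\Delta)}[\Delta]$. Computing traces in the basis $[\Delta]$ therefore gives
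\begin{align*}
\cG_e&=v^{-2M}\sum_{k\ge0}q^k\tr\big(\mathsf P_k\,\pi^e\mathsf K\pi^{-e}\,\pi^r\Omega_r\big)\\
&=v^{r(n-1)-2M}\,\Theta(\pi^e\otimes\pi^{r-e}).
\end{align*}
Now $r(n-1)-2M=n-g$ and $v=\epsilon/(1-t)$. By Claims \ref{reduce} and \ref{mono},
\[
\cG_e=(1-t)^{g-n}\,\Theta\big(\epsilon^{n-g}\pi^e\otimes\pi^{r-e}\big)=(1-t)^g\sum\pm S_{\bb,\bc}(q,t),
\]
where the finite sum is the same for every $Q$.

Compare coefficients of $q^k$ in the two outer expressions. On the left we have a Laurent polynomial in $t$. On the right we have a function holomorphic on $|t|<1$. They agree at $t=1/Q$ for all prime powers $Q$, and these points accumulate at $0$. After multiplying by a power of $t$, the identity theorem shows that they agree identically. The theorem follows because each $S_{\bb,\bc}$ is symmetric.
\end{proof}

\section{The Conjecture and its Extensions}

We return to coprime $r,s\ge2$. A bar denotes the interchange of $q$ and $t$.

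\begin{proof}[Proof of Result \ref{res}]
Put $\cS_e=(\cG_e-\cG_{e+1})/(1-t)$. By Theorem \ref{symm}, $\cS_e$ is symmetric. The difference $\nu_{e+1}(\Delta)-\nu_e(\Delta)$ is $1$ if $e\in\Delta$ and $0$ otherwise. So $\cS_e$ is the part of $\cG_e$ contributed by the sets that contain $e$.

Each such set is uniquely $\Delta=\Delta(x)+e-j$ with $x\in\mathbf D_{r/s}$, $0\le j\le e$ and $j\in\Delta(x)$. It has
\[
|\N\setminus\Delta|=\area(x)+e-j,\qquad\dinv(\Delta)=\dinv(x),\qquad\nu_e(\Delta)=\nu_j(x).
\]
Therefore $\cS_{-1}=0$, and for $e\ge0$
\begin{equation}\label{S}
\cS_e=\sum_{j=0}^eq^{e-j}\cA_j=\cA_e+q\,\cS_{e-1}.
\end{equation}
Interchanging $q$ and $t$ gives $\cS_e=\overline{\cA_e}+t\,\cS_{e-1}$. Subtracting the two equations gives
\[
\cS_{e-1}=\frac{\overline{\cA_e}-\cA_e}{q-t}.
\]
A monomial $q^at^b$ of $\cA_e$ contributes $\sym(a,b-1)$ to the right side. This proves \eqref{main}, and in particular \eqref{conj}.

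Comparing $\nu_{e+1}$ with $\nu_e$ on paths gives $\cA_{e+1}+\cB_{e+1}=t\cA_e+\cB_e$. By \eqref{S},
\[
\cB_e-\cB_{e+1}=\cA_{e+1}-t\cA_e=\cS_{e+1}-(q+t)\cS_e+qt\,\cS_{e-1},
\]
which is symmetric. Since $\cB_0=0$, every $\cB_e$ is symmetric.
\end{proof}

Next we show that both steps of \cite[Procedure 1]{Haw22} can always be completed.

\begin{corollary}\label{strings}
The set $\mathbf D_{r/s}$ can be partitioned into strings along which area rises by one and dinv falls by one at each step, and whose first elements are exactly the maximal paths. There is a bijection from the maximal paths to the last elements of the strings that interchanges area and dinv.
\end{corollary}

\begin{proof}
Let $N(a,b)$ count the paths with area $a$ and dinv $b$, and let $N'(a,b)$ count those among them that are not maximal. The symmetry of $\cS_0=\cC_{r/s}$ gives $N(a,b)=N(b,a)$. The symmetry of $\cB_1$ gives $N'(a+1,b-1)=N'(b,a)$. Hence, for all integers $a,b$,
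\[
N(a,b)-N'(a+1,b-1)=N(b,a)-N'(b,a)\ge0 .
\]
So we may assign to the nonmaximal paths with statistics $(a+1,b-1)$ distinct predecessors with statistics $(a,b)$. This produces the strings. The left side of the display counts the last elements with statistics $(a,b)$. The right side counts the maximal paths with statistics $(b,a)$.
\end{proof}

We end with the limit of large $e$. As noted in the introduction, this identity is a form of a theorem of Kivinen \cite{Kiv26}.

\begin{corollary}\label{limit}
For $0<|t|<|q|$ we have
\[
\sum_{e\ge0}q^{-e}\cA_e(q,t)=\frac{\cC_{r/s}(t/q,\,q)}{1-t/q}.
\]
\end{corollary}

\begin{proof}
For large $e$, every path has $e\in\Delta(x)$ and $\nu_e(x)=e-\area(x)$. Thus $\cA_e=t^e\,\cC_{r/s}(q/t,t)$ for large $e$, and the left side is a rational function $Z(q,t)$. Summing the geometric tail and using \eqref{S}, we get for large $e$
\[
\cS_e=q^e\,Z(q,t)+t^e\,\frac{\cC_{r/s}(q/t,\,t)}{1-q/t}.
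\]
The sequences $q^e$ and $t^e$ are linearly independent over $\mathbb Q(q,t)$. Since $\cS_e$ is symmetric, interchanging $q$ and $t$ interchanges their coefficients.
\end{proof}

\begin{thebibliography}{BHMPS23}

\bibitem[BHLY26]{BHLY26}
J. Baek, B.-H. Hwang, J. La, and H. Yang, \emph{An area--dinv bijection for the $(q,t)$-Catalan polynomial}, arXiv:2612.06069.

\bibitem[BHMPS23]{BHMPS23}
J. Blasiak, M. Haiman, J. Morse, A. Pun, and G. H. Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023), e5.

\bibitem[BS12]{BS12}
I. Burban and O. Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. 161 (2012), 1171--1231.

\bibitem[GLO14]{GLO14}
A. Gerasimov, D. Lebedev, and S. Oblezin, \emph{Baxter operator formalism for Macdonald polynomials}, Lett. Math. Phys. 104 (2014), 115--139.

\bibitem[GM13]{GM13}
E. Gorsky and M. Mazin, \emph{Compactified Jacobians and $q,t$-Catalan numbers, I}, J. Combin. Theory Ser. A 120 (2013), 49--63; arXiv:1105.1151.

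\bibitem[HKP10]{HKP10}
T. Haines, R. Kottwitz, and A. Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010), 113--145.

\bibitem[HLLL20]{HLLL20}
S. Han, K. Lee, L. Li, and N. A. Loehr, \emph{Chain decompositions of $q,t$-Catalan numbers via local chains}, Ann. Comb. 24 (2020), 739--765.

\bibitem[Haw22]{Haw22}
G. Hawkes, \emph{A conjectured formula for the rational $q,t$-Catalan polynomial}, arXiv preprint, August 2022.

\bibitem[Haw26]{Haw26}
G. Hawkes, \emph{A combinatorial proof of area and dinv symmetry on Dyck paths}, arXiv:2611.40274.

\bibitem[Kiv26]{Kiv26}
O. Kivinen, \emph{Opposite filtrations on the parabolic compactified Jacobian}, arXiv:2611.26789.

\bibitem[KT23]{KT23}
O. Kivinen and M.-T. Q. Trinh, \emph{The Hilb-vs-Quot conjecture}, arXiv:2310.19633.

\bibitem[LLL18]{LLL18}
K. Lee, L. Li, and N. A. Loehr, \emph{A combinatorial approach to the symmetry of $q,t$-Catalan numbers}, SIAM J. Discrete Math. 32 (2018), 191--232.

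\bibitem[LW09]{LW09}
N. A. Loehr and G. S. Warrington, \emph{A continuous family of partition statistics equidistributed with length}, J. Combin. Theory Ser. A 116 (2009), 379--403.

\bibitem[Mel21]{Mel21}
A. Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. 170 (2021), 4123--4169.

\bibitem[MS17]{MS17}
H. Morton and P. Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. 166 (2017), 801--854.

\bibitem[NY11]{NY11}
H. Nakajima and K. Yoshioka, \emph{Perverse coherent sheaves on blow-up. I. A quiver description}, Adv. Stud. Pure Math. 61 (2011), 349--386.

\bibitem[Pio07]{Pio07}
J. Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math. Z. 255 (2007), 195--226.

\end{thebibliography}
\end{document}
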